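\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Lie}[1]{\mathfrak{#1}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Exp}{\operatorname{Exp}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\cV}{\mathcal{V}}

\begin{document}

\title{Normal families of mappings of Cartan geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the theorems of Montel and Weierstrass hold for the local automorphisms of every Cartan geometry, even when the limit maps are not invertible, but that both can fail for rigid geometric structures of algebraic type.
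\end{abstract}

\maketitle

\section{Introduction}

A Cartan geometry is a curved version of a homogeneous space $G/P$. Its local automorphisms solve an overdetermined system of differential equations, and so one may hope that they behave like holomorphic functions. For holomorphic functions, uniform convergence implies convergence of all derivatives, by Weierstrass's theorem, and a bounded sequence has a convergent subsequence, by Montel's theorem. This paper is about the corresponding statements for Cartan geometries. A sequence of local automorphisms may collapse an open set onto a set of lower dimension, and this is the main source of difficulty.

The subject begins with S.~B. Myers and N.~E. Steenrod \cite{MS} and K.~Nomizu \cite{Nomizu}, who treated isometries and affine maps. Uniform limits of conformal maps were studied by J.~Ferrand \cite{Ferrand} and R.~Schoen \cite{Schoen}, who also considered strictly pseudoconvex CR manifolds. C.~Frances \cite{Frances-deg} proved the Weierstrass theorem for conformal structures of any signature. Frances and K.~Melnick \cite{FM} extended it to all parabolic geometries, that is, to the case where $G$ is semisimple and $P$ is parabolic. They showed that equicontinuity at a single point already gives a smoothly convergent subsequence near that point. Their proof uses root spaces and an induction on the real rank of $G$.

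For general models, J.~W. Erickson \cite{Erickson} has recently shown that the analogue of the Myers--Steenrod theorem holds for an effective pair $(G,P)$ exactly when $\Ad(P)$ is closed. That result concerns the topology of the automorphism group, and hence invertible limits. To our knowledge, it has remained open whether the theorem of Frances and Melnick, in which the limit is arbitrary, holds beyond parabolic geometries. Many natural models are not parabolic. For instance, M.~G. Cowling and A.~Ottazzi \cite{CO} found rigid Carnot groups with global contact maps that are not quasiconformal, a phenomenon that does not occur for rigid Iwasawa groups.

We settle this question, with no hypothesis on $G$, on $P$, or on the curvature. In fact we prove Montel's theorem, which is stronger: \emph{every point of a Cartan geometry has a neighbourhood $O$ such that the structure-preserving maps with values in $O$ form a relatively compact set in the $C^\infty$ topology}. The Weierstrass theorem follows at once. We also obtain analogues of theorems of Osgood, Painlev\'e and H.~Cartan, and Montel's theorem for contact maps of rigid Carnot groups. On the other hand, we give a rigid structure of algebraic type, in the sense of M.~Gromov \cite{Gromov}, for which the Weierstrass theorem is false.

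Our starting point is the idea used in \cite{CO} to study global maps: a map conjugates flows, so it acts linearly on a finite-dimensional Lie algebra of vector fields, and this action controls the map. We apply this to exterior powers of the algebra. Quotients of the resulting multivector fields give a coframe, whose pullbacks have numerators and denominators in fixed finite-dimensional spaces. The new point is that a denominator whose projective orbit is compact cannot develop a zero in the limit. To pass from the model to a curved geometry we develop curves, following \cite[Section 2]{FM}.

The remainder of this section contains the definitions. In Section 2 we recall why the problem is easy when there is an invariant affine connection, and Section 3 contains the counterexample. Section 4 deals with homogeneous spaces, and Section 5 with general Cartan geometries. All maps in our families are smooth; we prove nothing about the regularity of general quasiconformal maps.

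\subsection{Cartan geometries}
Manifolds are smooth, and manifolds and Lie groups are second countable. Let $P$ be a closed subgroup of a Lie group $G$. We write $X$ for $G/P$, $o$ for its base point, $n$ for its dimension, and $e^v$ for the exponential of $v\in\Lie g$. We fix a Euclidean norm on $\Lie g$.

\subsubsection{The Cartan connection}
A \emph{Cartan geometry} on $M$ modelled on $(G,P)$ is a principal $P$-bundle $\pi:\hat M\to M$ with a $\Lie g$-valued one-form $\omega$. The form $\omega$ is an isomorphism on each tangent space, reproduces the generators of the action of $P$, and satisfies $R_p^*\omega=\Ad(p^{-1})\omega$ for all $p\in P$; see \cite{CS}. The flat geometry on $X$ is given by $G$ and its left Maurer--Cartan form $\omega_G$. Replacing $G$ by the open subgroup $G^\circ P$ does not change the definition, so we assume that $X$ is connected.

For $\hat x\in\hat M$ and $v\in\Lie g$, let $t\mapsto\Exp(\hat x,tv)$ be the integral curve of $\omega^{-1}(v)$ that starts at $\hat x$. If $\Lie m$ is a complement to $\Lie p$ in $\Lie g$, then $v\mapsto\pi\Exp(\hat x,v)$ maps a neighbourhood of $0$ in $\Lie m$ diffeomorphically onto a neighbourhood of $\pi(\hat x)$.

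\subsubsection{Automorphic immersions}
Let $M$ and $M'$ carry Cartan geometries $\omega$ and $\omega'$ with the same model. As in \cite{FM}, a map $f:M\to M'$ is an \emph{automorphic immersion} if it lifts to a smooth $P$-equivariant map $\hat f:\hat M\to\hat M'$ such that $\hat f^*\omega'=\omega$. Such a map is a local diffeomorphism, but need not be injective.

We call the model \emph{closed} if $G$ acts faithfully on $X$ and $\Ad(P)$ is closed in $\GL(\Lie g)$. This hypothesis is needed only for Lemma \ref{lem:lifts} and Corollary \ref{cor:groups}. Under it, $f$ determines $\hat f$ (see \cite[Section 1.2]{FM}). If also $M$ is connected, then by a theorem of S.~Kobayashi \cite[Theorem I.3.2]{Kobayashi} (see also \cite{McKay}), the group $\Aut(M)$ of bijective automorphic immersions is a Lie group that acts smoothly on $M$, and $f\mapsto\hat f(\hat x)$ is a closed embedding of $\Aut(M)$ in $\hat M$ for each $\hat x$.

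\subsubsection{Development}
Fix a section $\sigma$ of $G\to X$ near $o$ such that $\sigma(o)$ is the identity, and set $\eta=\sigma^*\omega_G$. For $g\in G$ and $v\in\Lie g$, write
\[
\gamma_{g,v}(t)=g\,e^{tv}o .
\]
The following lemma is standard; compare \cite[Section 2]{FM}.

\begin{lemma}\label{lem:dev}
Let $f:M\to M'$ be an automorphic immersion, and suppose that $\hat f(\hat x)=zp$, where $z\in\hat M'$ and $p\in P$. Suppose that $\Exp(\hat x,tv)$ and $\sigma(\gamma_{p,v}(t))$ are defined for all $t\in[0,T]$, and set
\[
q_v(t)=(pe^{tv})^{-1}\sigma(\gamma_{p,v}(t))\in P,
\qquad
\beta_v(t)=\hat f(\Exp(\hat x,tv))\,q_v(t).
\]
Then $\pi\beta_v(t)=f(\pi\Exp(\hat x,tv))$, and $\beta_v$ solves the initial value problem
\begin{equation}\label{eq:ode}
\omega'(\dot\beta_v)=\eta(\dot\gamma_{p,v}),\qquad\beta_v(0)=z .
\end{equation}
\end{lemma}

\begin{proof}
The axioms give $\omega'(\dot\beta_v)=\Ad(q_v^{-1})v+\omega_G(\dot q_v)$. The same formula, applied to the curve $pe^{tv}q_v(t)=\sigma(\gamma_{p,v}(t))$ in $G$, shows that the right-hand side is $\eta(\dot\gamma_{p,v})$. Finally, $q_v(0)=p^{-1}$.
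\end{proof}

\subsection{Normal families}
Convergence in $C^\infty$ means locally uniform convergence of all derivatives. A family of smooth maps from $M$ to $M'$ is \emph{normal} if each sequence in it has a subsequence that converges in $C^\infty$ to a smooth map from $M$ to $M'$.

\begin{lemma}\label{lem:local}
Let $\mathcal F$ be a family of smooth maps from $M$ into a compact subset of a chart of $M'$. Suppose that, for each $x\in M$, each sequence in $\mathcal F$ has a subsequence that converges in $C^\infty$ on some neighbourhood of $x$. Then $\mathcal F$ is normal.
\end{lemma}

\begin{proof}
If some derivative were not locally bounded on $\mathcal F$, there would be $f_k\in\mathcal F$ and $x_k\to x$ such that this derivative of $f_k$ at $x_k$ tends to infinity. The hypothesis excludes this. Now apply the Arzel\`a--Ascoli theorem.
\end{proof}

\subsection{Multivector fields}
Each $v\in\Lie g$ gives a vector field $\breve v$ on $X$, whose flow is $x\mapsto e^{tv}x$. An element $g$ of $G$ conjugates this flow to the flow of $\Ad(g)v$, so $g_*\breve v=(\Ad(g)v)\breve{\phantom{v}}$. We write $g^*$ for $(g^{-1})_*$.

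Let $\cV_j$ be the complex linear span of the fields $\breve v_1\wedge\dots\wedge\breve v_j$ on $X$, where $v_1,\dots,v_j\in\Lie g$, and let $\cV_0=\C$. Then $\cV_j$ is a finite-dimensional representation of $G$, and we fix a norm on it. Since the action on $X$ is transitive, evaluation at any point $x$ maps $\cV_j$ onto $\Lambda^jT_xX\otimes\C$. The elements of $\cV_j$ are real analytic, so one that vanishes on a nonempty open set is zero.

\section{Geometries with an invariant connection}
This short section is only for orientation. Suppose that $M$ and $M'$ have affine connections, and take a chart centred at $y\in M'$. For small $t_0>0$, there is a neighbourhood $O$ of $y$ such that every geodesic that starts in $O$ with unit speed is outside $O$ at time $t_0$. If $f:M\to O$ is affine and the geodesic $\exp_x(tu)$ exists for all $t\in[0,1]$, then $|Df(x)u|<t_0$. Hence the derivatives at $x$ of all such maps are bounded, and the formula $f\circ\exp_x=\exp_{f(x)}\circ Df(x)$ shows that they form a normal family.

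In general there is no invariant connection, and no chart in which the maps are linear. Even for algebraic models, they are only rational. A bounded family of real rational functions of bounded degree need not be normal, because complex poles may approach the real axis; consider $\epsilon x/(x^2+\epsilon^2)$ as $\epsilon\to0$. We must show that transitive groups never behave in this way.

\section{Rigid structures that are not Cartan geometries}
In this section we show that rigidity alone does not imply the Weierstrass theorem.

A geometric structure of order two, in the sense of \cite{Gromov}, assigns to each $2$-frame a point of a space $Z$, equivariantly for the group of $2$-jets of coordinate changes. It is of \emph{algebraic type} if $Z$ is a real algebraic variety and the action is algebraic. It is \emph{rigid} if, for instance, every $2$-jet that preserves the structure at a point is determined by its $1$-jet, as happens for an affine connection.

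\begin{example}
Let $M=\R\times\C\times\R^2$, with coordinates $(x,w,a,b)$. For $\kappa\in\R$, define
\[
F_\kappa(x,w,a,b)=(x,e^{\mathrm i\kappa x}w,a,b),
\]
and let $\nabla^\kappa$ be the image of the standard flat connection under $F_\kappa$. Its geodesics satisfy
\[
\ddot x=\ddot a=\ddot b=0,\qquad \ddot w-2\mathrm i\kappa\,\dot x\dot w-\kappa^2\dot x^2w=0,
\]
so its Christoffel symbol $\Gamma^\kappa$ is a quadratic polynomial in $\kappa$. For a tangent vector $u$ with $db(u)\ne0$, set $\kappa(u)=da(u)/db(u)$. At each point,
\[
Q(u)=db(u)^2\,\bigl(1,\Gamma^{\kappa(u)}\bigr)
\]
extends to a quadratic form in $u$, with values in $\R\oplus(S^2T^*M\otimes TM)$. The affine action of $2$-jets on Christoffel symbols extends to a linear action on this space. Thus $Q$, taken up to a scalar factor, is a real analytic structure of order two for which $Z$ is a projective space.

A $2$-jet that is the identity to first order and has second derivative $T$ changes $Q$ by $\pm db^2\,(0,T)$. The result is proportional to $Q$ only if $T=0$. So the structure is rigid and of algebraic type.

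For a positive integer $k$, define
\[
L_k(x,w,a,b)=\bigl(x,\,k^{-3/2}w,\,k^{-3/2}(a+kb),\,k^{-3/2}b\bigr),
\qquad f_k=L_k\circ F_k .
\]
The linear map $L_k$ commutes with every $F_\kappa$, so $f_k$ carries $\nabla^\kappa$ to $\nabla^{\kappa+k}$. Also $\kappa((f_k)_*u)=\kappa(u)+k$. Hence $f_k$ preserves the structure. The maps $f_k$ converge locally uniformly to $(x,w,a,b)\mapsto(x,0,0,0)$. However, the second derivative in $x$ of the $w$-component of $f_k$ is $-k^{1/2}e^{\mathrm ikx}w$, which is unbounded near every point.

It follows from Corollary \ref{cor:weierstrass} below that no Cartan geometry on $M$, with any model, is preserved by all the automorphisms of this structure.
\end{example}

\section{Homogeneous spaces}
We now prove the result for the model. Given a chart centred at $o$, we use it to measure lengths and to define $|x|$ for $x$ near $o$. Until Corollary \ref{cor:model}, we assume that $G$ has finitely many components.

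\begin{theorem}\label{thm:model}
There exist a chart centred at $o$, a closed ball $B=\{x:|x|\le\delta_0\}$, and constants $r_0>0$ and $C_0\ge1$, with the following properties.
\begin{enumerate}[(i)]
\item If $g\in G$, $|v|\le r_0$, $0<T\le1$ and $\gamma_{g,v}([0,T])\subseteq B$, then the length of $\gamma_{g,v}|_{[0,T]}$ is at most $C_0\max_{0\le t\le T}|\gamma_{g,v}(t)|$.
\item If $V$ is a neighbourhood of $x\in X$, and $(g_k)$ is a sequence in $G$ such that $g_k(V)\subseteq B$ for all $k$, then a subsequence converges in $C^\infty$ on a neighbourhood of $x$.
\end{enumerate}
\end{theorem}

\begin{proof}[Outline of proof]
We first choose a field $s\in\cV_n$ whose projective orbit is compact, and divide fields in $\cV_{n-1}$ by $s$ to obtain a coframe near $o$. Along $\gamma_{g,v}$, each component of the velocity in this coframe changes sign a bounded number of times, which gives (i). For (ii), we pull the coframe back by $g_k$. Compactness of the orbit keeps the denominators away from zero, and (i) bounds the numerators.
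\end{proof}

The first lemma is a familiar consequence of the structure theory of Lie groups.

\begin{lemma}\label{lem:orbit}
There exists $s\in\cV_n$ such that $s(o)\ne0$ and the $G$-orbit of the line $[s]$ in the complex projective space of $\cV_n$ is compact.
\end{lemma}

\begin{proof}
Let $H$ be the image of $G^\circ$ in $\GL(\cV_n)$, and take a Levi decomposition $H=SR$, where $R$ is the radical. The connected semisimple group $S$ is linear, so it has finite centre, and $K$ is compact in its Iwasawa decomposition $S=KAN$. The connected solvable group $ANR$ fixes a line $[s]$, by Lie's theorem. Hence $H[s]=K[s]$ is compact, and $G[s]$ is a finite union of translates of this set. The field $s$ is nonzero at some point, and we replace it by a translate to make this point $o$.
\end{proof}

Fix such a field $s$. The next lemma is what rules out the behaviour described at the end of Section 2.

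\begin{lemma}\label{lem:denominator}
Suppose that $V$ is a neighbourhood of $x$, that $g_k\in G$, and that $s$ has no zero in $g_k(V)$ for any $k$. Set $\lambda_k=\|g_k^*s\|^{-1}$. If $\lambda_kg_k^*s$ converges to $s_\infty$ in $\cV_n$, then $s_\infty(x)\neq0$.
\end{lemma}

\begin{proof}
Write $s_k$ for $\lambda_kg_k^*s$; this field has no zero in $V$. Since $G[s]$ is compact, it contains $[s_\infty]$, and the orbit map from $G$ to $G[s_\infty]$ is open. So there exist $h_k\in G$, tending to the identity, such that $[s_k]=[(h_k)_*s_\infty]$. If $s_\infty(x)=0$, then $s_k(h_kx)=0$. This is impossible, because $h_kx\in V$ for large $k$.
\end{proof}

Take any chart $(x_1,\dots,x_n)$ centred at $o$. Each $W\in\cV_{n-1}$ defines a complex one-form $\theta$ on the set where $s\ne0$, by the formula $W\wedge u=\theta(u)\,s$ for tangent vectors $u$. We may choose $W_1,\dots,W_n\in\cV_{n-1}$ so that the corresponding forms $\theta_1,\dots,\theta_n$ are equal to $dx_1,\dots,dx_n$ at $o$. Applying $g^*$ to the defining formula, we find that
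\begin{equation}\label{eq:pullback}
(g^*W_j)\wedge u=(g^*\theta_j)(u)\;g^*s\qquad\forall g\in G,
\end{equation}
wherever $g^*s\ne0$. Set $\alpha_j=\re\theta_j$. We choose $C$ and $\delta_0$ so that $s$ has no zero in $B$ and
\begin{equation}\label{eq:coframe}
|\alpha_j-dx_j|\le C|x|\quad\text{in $B$},\qquad 4nC\delta_0\le1 .
\end{equation}
In particular, $(\alpha_1,\dots,\alpha_n)$ is a coframe in $B$.

The argument in the following lemma goes back to C.~de la Vall\'ee Poussin \cite{dlVP}.

\begin{lemma}\label{lem:zeros}
Let $\rho$ be a representation of $G$ on a real vector space $E$ of dimension $D$. There exists $r_0>0$ such that, if $|v|\le r_0$, $w\in E$ and $\xi\in E^*$, then the function $\phi(t)=\xi(\rho(e^{-tv})w)$ either vanishes identically or has fewer than $D$ zeros in $[0,1]$.
\end{lemma}

\begin{proof}
By the Cayley--Hamilton theorem, $\phi^{(D)}=\sum_{j<D}c_j\phi^{(j)}$, where the coefficients depend only on $v$ and tend to $0$ with $v$. Choose $r_0$ so that $\sum_j|c_j|\le1/2$. If $\phi$ has $D$ zeros in $[0,1]$, then $\phi,\phi',\dots,\phi^{(D-1)}$ all have a zero there, by Rolle's theorem. Hence $\|\phi^{(j)}\|_\infty\le\|\phi^{(D)}\|_\infty$ for all $j<D$, the norms being taken on $[0,1]$. The differential equation now gives $\phi^{(D)}=0$, and so $\phi=0$.
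\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:model}]
Take $D$ and $r_0$ from Lemma \ref{lem:zeros}, applied to $\cV_{n-1}\otimes\overline{\cV_n}$ considered as a real vector space.

To prove (i), write $\gamma$ for $\gamma_{g,v}$ and $g_t$ for $ge^{tv}$, so that $\dot\gamma(t)=(g_t)_*\breve v(o)$. Identify $\Lambda^nT_oX\otimes\C$ with $\C$. By \eqref{eq:pullback},
\[
\theta_j(\dot\gamma(t))=\frac{a(t)}{b(t)},
\qquad\text{where}\quad a(t)=(g_t^*W_j)(o)\wedge\breve v(o),\quad b(t)=(g_t^*s)(o).
\]
Since $g_t^*=(e^{-tv})_*g^*$, the function $\re(a\bar b)$ is of the form considered in Lemma \ref{lem:zeros}. It has the same sign as $\alpha_j(\dot\gamma)$. Thus $[0,T]$ is the union of at most $D$ intervals, on each of which $\alpha_j(\dot\gamma)$ does not change sign.

Let $\ell$ be the length of $\gamma|_{[0,T]}$, and let $m$ be the maximum of $|\gamma|$ on $[0,T]$. On each of these intervals, the integral of $dx_j(\dot\gamma)$ is at most $2m$ in absolute value. Using \eqref{eq:coframe} twice, we obtain
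\[
\int_0^T|dx_j(\dot\gamma)|\,dt\le\int_0^T|\alpha_j(\dot\gamma)|\,dt+Cm\ell\le2Dm+2Cm\ell .
\]
Summing over $j$ gives $\ell\le2nDm+\ell/2$. So (i) holds with $C_0=4nD$.

To prove (ii), define $\lambda_k$ as in Lemma \ref{lem:denominator}, and pass to a subsequence for which $s_k=\lambda_kg_k^*s$ converges to some $s_\infty$. By that lemma, $s_\infty$ has no zero in the closure of some relatively compact open neighbourhood $V_1\subseteq V$ of $x$. Set $W_{j,k}=\lambda_kg_k^*W_j\in\cV_{n-1}$. Then
\begin{equation}\label{eq:ratio}
W_{j,k}\wedge u=(g_k^*\theta_j)(u)\,s_k\qquad\text{in $V_1$}.
\end{equation}

We claim that the sequence $(W_{j,k})$ is bounded for each $j$. Otherwise, along a subsequence, $\|W_{j,k}\|\to\infty$ and $W_{j,k}/\|W_{j,k}\|\to W$, where $W\ne0$. The forms $g_k^*\theta_j/\|W_{j,k}\|$ then converge uniformly in $V_1$ to the form $\theta$ defined by $W\wedge u=\theta(u)s_\infty$. Consider a curve $c=\gamma_{h,v}$, where $h\in G$, $|v|\le r_0$ and $c([0,1])\subseteq V_1$. Its image under $g_k$ is $\gamma_{g_kh,v}$, which lies in $B$. By (i),
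\[
\int_0^1|(g_k^*\theta_j)(\dot c)|\,dt\le C_0\delta_0\sup_B|\theta_j| .
\]
Dividing by $\|W_{j,k}\|$ and taking the limit, we see that $\theta(\dot c)=0$. Every tangent vector to $V_1$ is a multiple of $\dot c(0)$ for some such curve. Hence $W$ vanishes in $V_1$, and so $W=0$. This contradiction proves the claim.

By \eqref{eq:ratio}, after passing to a further subsequence, the forms $g_k^*\alpha_j$ converge in $C^\infty$ on $V_1$. In coordinates, write $\alpha$ for the invertible matrix with rows $\alpha_j$. Then
\[
Dg_k=(\alpha\circ g_k)^{-1}\,g_k^*\alpha .
\]
As $g_k$ takes values in the compact set $B$, it follows by induction on the order that all derivatives of $g_k$ are locally bounded in $V_1$, uniformly in $k$. The Arzel\`a--Ascoli theorem completes the proof.
\end{proof}

The theorem remains true if $\delta_0$ is decreased. We now remove the hypothesis on the components of $G$.

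\begin{corollary}\label{cor:model}
For an arbitrary model $(G,P)$, there exist a chart, a ball $B$ of radius $\delta_0$ in the domain of $\sigma$, and constants $r_0$ and $C_0$, with the following properties.
\begin{enumerate}[(i)]
\item Theorem \ref{thm:model} (i) holds for all $g\in P$.
\item If $r>0$, and $(p_k)$ is a sequence in $P$ such that $\gamma_{p_k,v}([0,1])\subseteq B$ whenever $|v|\le r$, then a subsequence converges in $C^\infty$ on a neighbourhood of $o$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $G_1$ be the simply connected group with Lie algebra $\Lie g$, and let $P_1$ be the identity component of the inverse image of $P$ in $G_1$. Then $X_1=G_1/P_1$ covers $X$; let $o_1$ be its base point. The group $A$ of automorphisms of $\Lie g$ that preserve $\Lie p$ is real algebraic, so it has finitely many components. It acts on $G_1$ and preserves $P_1$. Thus $G_1\rtimes A$ is a Lie group with finitely many components that acts transitively on $X_1$.

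Apply Theorem \ref{thm:model} to this action, with a ball $B_1$ about $o_1$ so small that the covering map is a diffeomorphism from a neighbourhood of $B_1$ onto an evenly covered subset of the domain of $\sigma$. Let $B$ be the image of $B_1$. For $p\in P$, the covering map intertwines $\Ad(p)\in A$ with $p$. So an arc of $\gamma_{p,v}$ that starts at $o$ and stays in $B$ lifts to the arc $t\mapsto\Ad(p)\cdot(e^{tv}o_1)$, which stays in $B_1$. This gives (i). For (ii), observe that $\Ad(p_k)$ maps the neighbourhood $\{e^vo_1:|v|<r\}$ of $o_1$ into $B_1$.
\end{proof}

\section{Normal families on Cartan geometries}
We come to the main theorem and its consequences. The model $(G,P)$ is arbitrary unless we say otherwise.

\begin{theorem}\label{thm:montel}
Let $M'$ carry a Cartan geometry, and let $y\in M'$. There is an open neighbourhood $O$ of $y$ such that, for every Cartan geometry $M$ with the same model, the automorphic immersions $f:M\to M'$ with $f(M)\subseteq O$ form a normal family.
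\end{theorem}

We begin by constructing $O$. Take the chart and constants of Corollary \ref{cor:model}, and let $C_1$ be a bound for $|\eta|$ in $B$. Give $\hat M'$ the Riemannian metric $|\omega'|^2$, with distance $d$. Choose a section $\tau$ of $\hat M'$ near $y$, and set $\hat y=\tau(y)$. For $z\in\hat M'$ and $u\in B$, define
\[
E(z,u)=d\pi_z\circ(\omega'_z)^{-1}\circ\eta_u:T_uX\to T_{\pi(z)}M' .
\]
The map $E(\hat y,o)$ is an isomorphism, since the image of $\eta_o$ is a complement to $\Lie p$. We choose a chart of $M'$ centred at $y$ in which it is the identity matrix $I$.

Next, choose $\rho>0$ and $\delta\in(0,\delta_0)$ so small that the closed ball $K$ of radius $\rho$ about $\hat y$ is compact, $\pi(K)$ lies in this chart, $C_1\delta\le\rho/2$, and
\begin{equation}\label{eq:E}
\|E(z,u)-I\|\le\frac1{2C_0}\qquad\text{when $z\in K$ and $|u|\le\delta$.}
\end{equation}
Finally, set
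\[
O=\Bigl\{y':|y'|<\frac{\delta}{4C_0},\ d(\tau(y'),\hat y)<\frac\rho2\Bigr\}.
\]

\begin{lemma}\label{lem:short}
Let $f:M\to O$ be an automorphic immersion, let $\hat x$ lie over $x\in M$, and define $p\in P$ by $\hat f(\hat x)=\tau(f(x))\,p$. Suppose that $|v|\le r_0$ and that $\Exp(\hat x,tv)$ is defined for all $t\in[0,1]$. Then $\gamma_{p,v}|_{[0,1]}$ lies in $B$ and has length less than $\delta$. The solution $\beta_v$ of \eqref{eq:ode} with $z=\tau(f(x))$ stays in $K$.
\end{lemma}

\begin{proof}
Write $\gamma$ for $\gamma_{p,v}$. Let $T$ be the largest number in $(0,1]$ such that $\gamma|_{[0,T]}$ lies in $B$ and has length $\ell\le\delta$. Since $\gamma(0)=o$ and $\delta<\delta_0$, either $T=1$ or $\ell=\delta$.

By Lemma \ref{lem:dev}, $\beta_v$ is defined on $[0,T]$. Its length there is at most $C_1\delta\le\rho/2$, so it stays in $K$. The curve $c=\pi\beta_v$ lies in $f(M)$, and hence in $O$, and
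\begin{equation}\label{eq:velocity}
\dot c=E(\beta_v,\gamma)\,\dot\gamma .
\end{equation}
Integrating and using \eqref{eq:E}, we obtain
\[
|\gamma(t)|\le|c(t)-c(0)|+\frac{\ell}{2C_0}<\frac{\delta+\ell}{2C_0}\qquad\forall t\in[0,T].
\]
By Corollary \ref{cor:model} (i), $\ell<(\delta+\ell)/2$. Thus $\ell<\delta$, and so $T=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:montel}]
Let $(f_k)$ be a sequence of automorphic immersions from $M$ into $O$, and let $x\in M$. By Lemma \ref{lem:local}, it is enough to find a subsequence that converges in $C^\infty$ near $x$.

Fix $\hat x$ over $x$, and choose $r\in(0,r_0]$ so that $\Exp(\hat x,v)$ is defined whenever $|v|\le r$. Define $p_k\in P$ by $\hat f_k(\hat x)=\tau(f_k(x))\,p_k$. By Lemma \ref{lem:short} and Corollary \ref{cor:model} (ii), we may assume that $(p_k)$ converges in $C^\infty$ near $o$. We may also assume that $\tau(f_k(x))$ converges in $K$.

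After decreasing $r$, the functions
\[
(t,v)\mapsto\eta\bigl(\dot\gamma_{p_k,v}(t)\bigr)
\]
converge, with all their derivatives, uniformly for $t\in[0,1]$ and $|v|\le r$. These functions are the right-hand sides of the equations \eqref{eq:ode}. The initial values converge, and the solutions $\beta_{k,v}$ stay in the compact set $K$. By the smooth dependence of solutions on parameters, the maps $v\mapsto\beta_{k,v}(1)$ converge in $C^\infty$. Finally,
\[
f_k(\pi\Exp(\hat x,v))=\pi\beta_{k,v}(1)
\]
by Lemma \ref{lem:dev}, and $v\mapsto\pi\Exp(\hat x,v)$, restricted to $\Lie m$, parametrizes a neighbourhood of $x$.
\end{proof}

For parabolic geometries, parts (i) and (ii) of the next corollary are the theorems of Frances and Melnick \cite{FM}. Part (iii) is the analogue of Osgood's theorem.

\begin{corollary}\label{cor:weierstrass}
Let $f_k:M\to M'$ be automorphic immersions.
\begin{enumerate}[(i)]
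\item If $x\in M$ and $y\in M'$, and $f_k(x_k)\to y$ whenever $x_k\to x$, then a subsequence of $(f_k)$ converges in $C^\infty$ near $x$.
\item If $f_k\to h$ locally uniformly, then $h$ is smooth and $f_k\to h$ in $C^\infty$.
\item If $f_k\to h$ pointwise, then $f_k\to h$ in $C^\infty$ on a dense open set.
\end{enumerate}
\end{corollary}

\begin{proof}
In (i), there is a neighbourhood $U$ of $x$ such that $f_k(U)\subseteq O$ for all large $k$, and Theorem \ref{thm:montel} applies. In (ii), the same is true at every point $x$, with $y=h(x)$, and $h$ is the only possible limit of a subsequence.

For (iii), take countably many closed sets $A_j$ whose interiors cover $M'$, each contained in one of the neighbourhoods given by the theorem. The closed sets $\{x:f_k(x)\in A_j\text{ for all }k\ge l\}$, indexed by $j$ and $l$, cover $M$. By Baire's theorem, the union of their interiors is dense, and Theorem \ref{thm:montel} applies on each interior.
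\end{proof}

The same neighbourhood $O$ gives an analogue of Painlev\'e's theorem. Removable sets for conformal maps of Riemannian manifolds are studied in \cite{Frances-rem}.

\begin{theorem}
Let $S$ be a closed subset of $M$ whose $(n-1)$-dimensional Hausdorff measure is zero. Then every automorphic immersion $f:M\setminus S\to O$ extends to an automorphic immersion of $M$ into $M'$.
\end{theorem}

\begin{proof}
Fix $x_0\in S$. Choose $r\in(0,r_0]$, and $\hat x$ over a point $x\notin S$ close to $x_0$, so that $v\mapsto\pi\Exp(\hat x,v)$ is a diffeomorphism from the open ball $\Lie m_r$ of radius $r$ in $\Lie m$ onto a neighbourhood $U$ of $x_0$. Call $v\in\Lie m_r$ \emph{good} if $\pi\Exp(\hat x,tv)\notin S$ for all $t\in[0,1]$. Radial projection is locally Lipschitz away from the origin, so almost every $v$ is good.

Define $p$ as in Lemma \ref{lem:short}. By that lemma and continuity, $\gamma_{p,v}|_{[0,1]}$ lies in $B$ and has length at most $\delta$ for every $v\in\Lie m_r$. Hence the solution $\beta_v$ of \eqref{eq:ode} with $z=\tau(f(x))$ cannot leave $K$. So it exists on $[0,1]$, and depends smoothly on $v$. With $q_v$ as in Lemma \ref{lem:dev}, the formula
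\[
\hat F\bigl(\Exp(\hat x,v)\,a\bigr)=\beta_v(1)\,q_v(1)^{-1}a\qquad\forall v\in\Lie m_r\quad\forall a\in P
\]
defines a smooth equivariant map over $U$. It agrees with $\hat f$ when $v$ is good, and therefore over all of $U\setminus S$. By continuity, $\hat F^*\omega'=\omega$, and these local extensions agree on overlaps.
\end{proof}

We next consider groups of automorphisms.

\begin{lemma}\label{lem:lifts}
Suppose that the model is closed, and that the automorphic immersions $f_k$ converge in $C^\infty$ near $x$ to a map $h$ for which $Dh(x)$ is invertible. If $\hat x$ lies over $x$, then $(\hat f_k(\hat x))$ has a convergent subsequence.
\end{lemma}

\begin{proof}
Take $y=h(x)$, and restrict to a neighbourhood of $x$ that is mapped into $O$ for all large $k$. As in the proof of Theorem \ref{thm:montel}, we may suppose that $(p_k)$ converges in $C^\infty$ near $o$, say to $h_0$. Evaluating \eqref{eq:velocity} at $t=0$ and taking limits shows that $Dh_0(o)$ is invertible. So the vector fields $p_k^*\breve v=(\Ad(p_k^{-1})v)\breve{\phantom{v}}$ converge near $o$ to $h_0^*\breve v$, for each $v\in\Lie g$.

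Since the action is faithful, $v$ is determined by the germ of $\breve v$ at $o$. Hence $\Ad(p_k^{-1})$ converges to an injective linear map. An element of $P$ in the kernel of $\Ad$ fixes $o$ and commutes with the transitive group $G^\circ$, so it is trivial. Thus $\Ad$ is an isomorphism of $P$ onto a closed subgroup of $\GL(\Lie g)$, and $(p_k)$ converges in $P$. Therefore $\hat f_k(\hat x)=\tau(f_k(x))p_k$ converges.
\end{proof}

Part (i) below replaces the compact-open convergence of \cite{Erickson} by pointwise convergence of sequences. Part (ii) is the analogue of H.~Cartan's theorem on bounded domains.

\begin{corollary}\label{cor:groups}
Suppose that the model is closed.
\begin{enumerate}[(i)]
\item If $M$ is connected, and $f_k\in\Aut(M)$ converge pointwise to an injective map $h:M\to M$, then $h\in\Aut(M)$ and $f_k\to h$ in the Lie group $\Aut(M)$.
\item If $\Omega$ is a connected open subset of $O$, then $\Aut(\Omega)$ acts properly on $\Omega$, and preserves a Riemannian metric.
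\end{enumerate}
\end{corollary}

\begin{proof}
In (i), the convergence is smooth on a nonempty open set, by Corollary \ref{cor:weierstrass} (iii). As $h$ is injective, $Dh$ is invertible at some point of this set, by the constant rank theorem. By Lemma \ref{lem:lifts} and Kobayashi's theorem, every subsequence of $(f_k)$ has a further subsequence that converges in $\Aut(M)$, necessarily to $h$.

In (ii), suppose that $f_k\in\Aut(\Omega)$, and that $x_k\to x$ and $f_k(x_k)\to x'$ in $\Omega$. By Theorem \ref{thm:montel}, we may assume that $f_k\to h$ and $f_k^{-1}\to h'$ in $C^\infty$. Since $h(x)=x'\in\Omega$, the map $h'\circ h$ is defined near $x$, and is the identity there. So $Dh(x)$ is invertible, and again a subsequence converges in $\Aut(\Omega)$. Thus the action is proper, and a smooth proper action preserves a Riemannian metric \cite{Palais}.
\end{proof}

Finally, let $N$ be a rigid Carnot group. This means that the Tanaka prolongation $\Lie g=\bigoplus_j\Lie g_j$ of its Lie algebra is finite-dimensional. Then $\Lie g$ is the Lie algebra of smooth contact vector fields on every connected open subset of $N$ \cite{Tanaka,Yamaguchi}. Its negative part generates the left translations, its nonnegative part $\Lie q$ consists of the fields that vanish at the identity, and the generator $\Delta$ of the dilations is a grading element. The normal family arguments in \cite{CO} rest on a bound for the quasiconformal distortion. For smooth maps of rigid groups, no such bound is needed.

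\begin{corollary}
Let $\Omega$ be an open subset of a rigid Carnot group $N$. Then every locally bounded family of smooth contact local diffeomorphisms from $\Omega$ to $N$ is normal.
\end{corollary}

\begin{proof}
Let $G$ be the automorphism group of $\Lie g$, and let $P$ be the stabilizer of $\Lie q$. For $x\in N$, let $\iota(x)$ be the subalgebra of fields that vanish at $x$. Then $\iota$ maps $N$ to $G/P$, and is equivariant for left translations. It is injective, because $\Delta$ vanishes only at the identity.

A derivation $\mathcal D$ of $\Lie g$ of nonnegative degree preserves $\Lie q$. If $\mathcal D$ is homogeneous of negative degree, then applying it to $[\Delta,v]$ shows that $\mathcal D$ is a multiple of $\operatorname{ad}(\mathcal D\Delta)$, so it comes from a left translation. Hence $\iota$ identifies $N$ with an open subset of $G/P$.

On a small connected open set, a contact local diffeomorphism $f$ conjugates contact flows to contact flows. It therefore induces an element $g$ of $G$, locally constant in $\Omega$, such that $\iota\circ f=g\circ\iota$. Thus $f$ is an automorphic immersion of the flat geometry. Every bounded subset of $N$ is carried by some dilation into the neighbourhood $O$ of the identity given by Theorem \ref{thm:montel}. So the family is normal near each point of $\Omega$, and a diagonal argument finishes the proof.
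\end{proof}

\end{document}
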